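\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A short proof of SBV regularity in the planar least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35J20, 35J25, 35J75, 49Q20}

\keywords{Least gradient problem, SBV functions, Level sets}

\begin{document}

\begin{abstract}
G\'orny proved that on a uniformly convex planar domain every solution of the least gradient problem with $SBV$ boundary data is an $SBV$ function. We give a short proof which needs neither optimal transport nor summability estimates for transport densities. It rests on one inequality, which bounds the variation of the solution near a point of a level line by the variation of the datum near either end of that line. Strict convexity of the domain is enough.
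\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity of solutions to the least gradient problem
\begin{equation}\label{eq:lgp}\tag{LGP}
\min \bigg\{ \int_\Omega |Du|: \quad u \in BV(\Omega), \quad u|_{\partial\Omega} = g \bigg\},
\end{equation}
where $\Omega \subset \mathbb{R}^2$ is open, bounded and convex, $g \in BV(\partial\Omega)$, and $u|_{\partial\Omega}$ is the trace of $u$. The question is whether $Du$ can have a Cantor part when $Dg$ has none.

We begin with what is known. Superlevel sets of solutions have minimal boundaries \cite{BGG}. On strictly convex domains, there is a unique solution for continuous data \cite{SWZ}, and at least one solution for $BV$ data \cite{Gor2018,DS}. G\'orny, Rybka and Sabra \cite{GRS} and Dweik and Santambrogio \cite{DS} identified \eqref{eq:lgp} with the optimal transport problem between the positive and negative parts of $Dg$. Under this identification $|Du|$ becomes a transport density. For uniformly convex domains, $L^p$ bounds on this density were obtained in \cite{DS}, by approximating the target with atomic measures and computing a Jacobian; see \cite{DG} for the weighted problem. Building on these results, G\'orny \cite[Theorem 4.1]{Gor2023} proved that if $\Omega$ is uniformly convex and $g \in SBV(\partial\Omega)$, then every solution lies in $SBV(\Omega)$. His proof, the only one we know of, passes to an optimal plan, splits it into four plans according to which ends of a ray are atoms, checks that each is optimal, and applies the bounds of \cite{DS} to three of them.

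Our aim is to prove this theorem directly, for all strictly convex domains (Theorem \ref{thm:main}). The level lines of $u$ are chords of $\Omega$ which do not cross. So if $z$ lies on a level line ending at $a$, then every level line passing close to $z$ ends close to $a$, and this yields
\begin{equation*}
|Du|(B(z,r)) \leq 2\pi r \, |Dg|(B(a,Cr)) \qquad \text{for small } r.
\end{equation*}
If the density of $|Dg|$ at $a$ is finite, the right hand side is $O(r^2)$, and the singular part of $Du$ does not see the line. For $SBV$ data, at almost every level each line either has such an end or joins two jump points of $g$. There are only countably many chords of the second kind, and the theorem follows. Apart from textbook facts on measures and $BV$ functions, we quote only the classical result that the level lines are straight.

Several of the ideas have a history. The exceptional set of chords joining jump points is taken from \cite{Gor2023}, and the principle that one regular end of a ray suffices is present in \cite{DS}. Step 1 of the proof is a planar form of the barrier argument of \cite{SWZ,JMN}. Step 2 is a variant of the familiar fact that disjoint segments have locally Lipschitz directions; see \cite{CFM} for transport rays and \cite{Bac} for the laminations formed by level sets of least gradient functions. What we add is the inequality above and its use in place of the transport argument.

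Section \ref{sec:preliminaries} lists the facts we quote. Section \ref{sec:regularity} contains the proof, followed by a corollary and a comment on convex domains and anisotropic norms.

\section{Preliminaries}\label{sec:preliminaries}

A \emph{chord} is a nonempty intersection of $\Omega$ with a line, and its \emph{endpoints} are the two points at which that line meets $\partial\Omega$. The set $\Omega$ is \emph{strictly convex} if $\partial\Omega$ contains no segment. This holds for the uniformly convex sets of \cite{DS,Gor2023}, since each of their boundary points lies on a circle enclosing $\Omega$. The spaces $BV(\partial\Omega)$ and $SBV(\partial\Omega)$ are defined using arclength. Thus $g \in SBV(\partial\Omega)$ means that $Dg$ is the sum of $g' \mathcal{H}^1|_{\partial\Omega}$ and a measure carried by the at most countable set of jump points of $g$.

A function $u \in BV(\Omega)$ lies in $SBV(\Omega)$ if the Cantor part of $Du$ is zero. That part vanishes on sets of $\sigma$-finite $\mathcal{H}^1$ measure \cite[Proposition 3.92]{AFP}. To locate singular parts, we use the standard density theorem \cite[Theorem 2.56]{AFP} in the following form. For a finite positive Borel measure $\mu$ on $\mathbb{R}^2$ and $k = 1,2$, let
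\begin{equation*}
F_k(\mu) = \Big\{ x \in \mathbb{R}^2: \ \limsup_{r \to 0} r^{-k} \mu(B(x,r)) < \infty \Big\}.
\end{equation*}
This is a Borel set, and
\begin{equation}\label{eq:density}
\mathcal{H}^k(\mathbb{R}^2 \setminus F_k(\mu)) = 0, \qquad \mu|_{F_k(\mu)} \ll \mathcal{H}^k.
\end{equation}

Now let $u$ solve \eqref{eq:lgp}. Write $E_t = \{ u \geq t \}$, and let $\Gamma_t \subset \Omega$ be the support of $|D\chi_{E_t}|$ in $\Omega$. The next statement combines \cite[Theorem 1]{BGG} with the regularity of minimal boundaries in the plane (see \cite[Chapter 10]{Giu} and \cite[Section 3]{Gor2018}). It is an interior result and involves no assumption on $g$.

\begin{theorem}\label{thm:bgg}
For every $t \in \mathbb{R}$, the set $E_t$ minimises perimeter with respect to compactly supported perturbations in $\Omega$. Near each point of $\Gamma_t$, it coincides a.e.\ with a half-plane. Consequently, $\Gamma_t$ is a union of disjoint chords and $|D\chi_{E_t}| = \mathcal{H}^1|_{\Gamma_t}$.
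\end{theorem}

We call these chords, for all $t$, the \emph{level lines} of $u$. Any two level lines are equal or disjoint, because the sets $E_t$ are nested, while two half-planes whose edges cross at a point are not nested near that point. The coarea formula \cite[Theorem 3.40]{AFP} reads
\begin{equation}\label{eq:coarea}
|Du|(A) = \int_{\mathbb{R}} \mathcal{H}^1(\Gamma_t \cap A) \, \mathrm{d}t \qquad \text{for Borel sets } A \subset \Omega,
\end{equation}
and comparing $E_t$ with $E_t \setminus B(z,r)$ gives
\begin{equation}\label{eq:length}
\mathcal{H}^1(\Gamma_t \cap B(z,r)) \leq 2\pi r \qquad \text{whenever } \overline{B(z,r)} \subset \Omega.
\end{equation}

\section{Regularity of solutions}\label{sec:regularity}

\begin{theorem}\label{thm:main}
Let $\Omega \subset \mathbb{R}^2$ be open, bounded and strictly convex, and let $g \in SBV(\partial\Omega)$. Then every solution $u$ of \eqref{eq:lgp} belongs to $SBV(\Omega)$. More precisely, the singular part of $Du$ is concentrated on the union $\Sigma$ of the chords joining two jump points of $g$.
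\end{theorem}

\begin{proof}
{\bf Step 1.} For $A \subset \partial\Omega$, let $T(A)$ be the set of levels $t$ such that some chord of $\Gamma_t$ ends in $A$. With $\mathcal{L}^1$ denoting outer Lebesgue measure, we show that
\begin{equation}\label{eq:levels}
\mathcal{L}^1(T(A)) \leq |Dg|(A) \qquad \text{for Borel sets } A \subset \partial\Omega.
\end{equation}

The reason is a maximum principle: if $H$ is an open half-plane and $g \leq M$ a.e.\ on $\partial\Omega \cap H$, then $u \leq M$ a.e.\ in $\Omega \cap H$. To prove it, choose coordinates with $H = \{ x_2 > 0 \}$ and put $v = (u - M)_+ \chi_H$. This function has zero trace, so $u - v$ is a competitor in \eqref{eq:lgp}, and extending $v$ by zero to $\mathbb{R}^2$ creates no variation on $\partial\Omega$. In $\Omega \cap H$ we have $u - v = \min(u,M)$, so $|D(u-v)| = |Du| - |Dv|$ there by the coarea formula. Minimality of $u$ gives
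\begin{equation*}
0 \leq |D(u-v)|(\Omega) - |Du|(\Omega) \leq |Dv|(\partial H) - |Dv|(H).
\end{equation*}
On $\partial H$, the measure $Dv$ is a nonnegative multiple of $e_2$. Also $D_2 v(\mathbb{R}^2) = 0$, as $v$ has compact support. Therefore
\begin{equation*}
|Dv|(H) \leq |Dv|(\partial H) = D_2 v(\partial H) = - D_2 v(H),
\end{equation*}
which forces $D_1 v = 0$ in $H$, and so in all of $\mathbb{R}^2$. Since $v$ has compact support, $v = 0$.

Now let $I \subset \partial\Omega$ be connected and relatively open, and let $m$ and $M$ be the essential infimum and supremum of $g$ on $I$. By strict convexity, each $a \in I$ lies in an open half-plane $H$ with $\partial\Omega \cap H \subset I$. The maximum principle for $u$ and $-u$ gives $m \leq u \leq M$ a.e.\ in $\Omega \cap H$. So for $t \notin [m,M]$ the set $\Gamma_t$ misses $H$, and none of its chords ends at $a$. Thus $T(I) \subset [m,M]$, while $M - m \leq |Dg|(I)$. Summing over components gives \eqref{eq:levels} for open sets, and outer regularity of $|Dg|$ gives it for Borel sets.

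{\bf Step 2.} Let $L$ be a chord, $a$ either of its endpoints, and $z \in L$. Put
\begin{equation*}
R = \mathrm{diam}(\Omega), \qquad \delta = \mathrm{dist}(z,\partial\Omega), \qquad C = 6R^2/\delta^2,
\end{equation*}
and take $0 < r < \delta^2/(3R)$. We show that a chord $L'$ which meets $B(z,r)$ and is disjoint from $L$ has an endpoint in $B(a,Cr)$.

Take $z$ as the origin, and write the line containing $L'$ as $\ell = \{ x \cdot n = c \}$, with $|n| = 1$ and $|c| < r$. Since $\ell \cap \Omega = L'$, this line misses $L \cap B(0,\delta) = \{ s a: |s| < \delta/|a| \}$. Hence $|a \cdot n| \leq |a||c|/\delta \leq Rr/\delta$. For $\lambda = 3Rr/\delta^2 < 1$ we get
\begin{equation*}
\mathrm{dist}((1 \pm \lambda)a, \ell) \leq 2|a \cdot n| + |c| < 3Rr/\delta = \lambda\delta,
\end{equation*}
so $\ell$ meets both balls $B^\pm = B((1 \pm \lambda)a, \lambda\delta)$. The ball $B^- = (1-\lambda)a + \lambda B(0,\delta)$ lies in $\Omega$ by convexity. Its reflection through $a$, which is $B^+$, misses $\Omega$, since $a$ is not the midpoint of two points of $\Omega$. Both balls lie in $B(a,2\lambda R) = B(a,Cr)$, so $\ell$ crosses $\partial\Omega$ inside $B(a,Cr)$, as required.

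{\bf Step 3.} Suppose in addition that $L$ is a level line. Every level line is equal to $L$ or disjoint from it. So by Step 2, $\Gamma_t$ can meet $B(z,r)$ only if $t \in T(\partial\Omega \cap B(a,Cr))$. Combining \eqref{eq:coarea}, \eqref{eq:length} and \eqref{eq:levels}, we obtain
\begin{equation}\label{eq:key}
|Du|(B(z,r)) \leq 2\pi r \, |Dg|(B(a,Cr)).
\end{equation}

{\bf Step 4.} Let $P = \partial\Omega \cap F_1(|Dg|)$ and $Q = \Omega \cap F_2(|Du|)$. By \eqref{eq:key}, a level line with an endpoint in $P$ is contained in $Q$. Let $J$ be the set of jump points of $g$, and let $N = \partial\Omega \setminus (P \cup J)$. By \eqref{eq:density}, $\mathcal{H}^1(N) = 0$. Since $N \cap J = \emptyset$ and $g \in SBV(\partial\Omega)$, it follows that $|Dg|(N) = 0$.

By \eqref{eq:levels}, for almost every $t$ no chord of $\Gamma_t$ ends in $N$. For such $t$, each chord of $\Gamma_t$ has an endpoint in $P$ or both endpoints in $J$, so $\Gamma_t \subset Q \cup \Sigma$. By \eqref{eq:coarea}, $|Du|$ is concentrated on $Q \cup \Sigma$. On $Q$ it is absolutely continuous, by \eqref{eq:density}. Hence its singular part is concentrated on $\Sigma$. As $\Sigma$ is a countable union of segments, $Du$ has no Cantor part.
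\end{proof}

The same argument bounds the gradient in the interior. The last assertion below was proved for uniformly convex domains in \cite[Proposition 4.7]{Gor2023}.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, if $g \in W^{1,1}(\partial\Omega)$, then $u \in W^{1,1}(\Omega)$. If $g \in SBV(\partial\Omega)$ and $g' \in L^\infty(\partial\Omega)$, then the absolutely continuous part of $Du$ satisfies
\begin{equation}\label{eq:gradient}
|\nabla u(z)| \leq 24\pi \, \frac{\mathrm{diam}(\Omega)^2}{\mathrm{dist}(z,\partial\Omega)^2} \, \| g' \|_\infty \qquad \text{for a.e. } z \in \Omega.
\end{equation}
If moreover $g$ has finitely many jumps, then $u$ is locally Lipschitz in $\Omega \setminus \Sigma$.
\end{corollary}

\begin{proof}
In the first case $\Sigma$ is empty. For \eqref{eq:gradient}, note that $\mathcal{H}^1(\partial\Omega \cap B(a,r)) \leq 2\pi r$ by convexity. Differentiating $|Dg|$ with respect to $\mathcal{H}^1|_{\partial\Omega}$, we see that $\limsup_{r \to 0} r^{-1} |Dg|(B(a,r)) \leq 2\pi \| g' \|_\infty$ for $\mathcal{H}^1$-a.e.\ $a \in \partial\Omega$. Repeat Step 4 with the set of these points as $P$. By \eqref{eq:key}, at $|Du|$-a.e.\ $z \notin \Sigma$ we have
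\begin{equation*}
\limsup_{r \to 0} \frac{|Du|(B(z,r))}{\pi r^2} \leq 4\pi C \| g' \|_\infty.
\end{equation*}
The left hand side equals $|\nabla u(z)|$ for Lebesgue-a.e.\ $z$, which proves \eqref{eq:gradient}. Finally, if $g$ has finitely many jumps, then $\Omega \setminus \Sigma$ is open and $Du$ has no singular part there.
\end{proof}

We close with the anisotropic problem, which is also discussed in \cite{Gor2023}. Only here do we appeal to optimal transport, as a substitute for Theorem \ref{thm:bgg} and Step 1.

\begin{remark}
The conclusion of Theorem \ref{thm:main} holds for every open bounded convex $\Omega \subset \mathbb{R}^2$ and every minimiser $u$ of $\int_\Omega \varphi(Du)$ with trace $g \in SBV(\partial\Omega)$, where $\varphi$ is a strictly convex norm.
\end{remark}

\begin{proof}
The equivalence with optimal transport (\cite{GRS} and \cite[Sections 1 and 2]{DS}; see also \cite{DG}) provides a positive measure $\gamma$ on $\partial\Omega \times \partial\Omega$ with the following properties. Its marginals are the positive and negative parts of $Dg$. The chords with endpoints $(x,y) \in \mathrm{supp}(\gamma)$ are pairwise equal or disjoint. Finally,
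\begin{equation*}
|Du|(A) \leq \int \mathcal{H}^1([x,y] \cap A) \, \mathrm{d}\gamma(x,y) \qquad \text{for Borel sets } A \subset \Omega.
\end{equation*}
This replaces \eqref{eq:coarea}; segments lying in $\partial\Omega$ contribute nothing. The bound $\mathcal{H}^1([x,y] \cap B(z,r)) \leq 2r$ replaces \eqref{eq:length}, and $\gamma(\{ x \in A \text{ or } y \in A \}) \leq |Dg|(A)$ replaces \eqref{eq:levels}. Step 2 uses only convexity. Steps 3 and 4 now apply with these chords in place of the level lines and $\gamma$ in place of $\mathrm{d}t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bac} A. Backus, \emph{Minimal laminations and level sets of $1$-harmonic functions}, arXiv:2311.01541.

\bibitem{BGG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.

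\bibitem{CFM} L. Caffarelli, M. Feldman and R. McCann, \emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. \textbf{15} (2002), 1--26.

\bibitem{DG} S. Dweik and W. G\'orny, \emph{Optimal transport approach to Sobolev regularity of solutions to the weighted least gradient problem}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2112.13920.

\bibitem{DS} S. Dweik and F. Santambrogio, \emph{$L^p$ bounds for boundary-to-boundary transport densities, and $W^{1,p}$ bounds for the BV least gradient problem in 2D}, Calc. Var. Partial Differential Equations \textbf{58} (2019), no. 31; arXiv:1805.00769.

\bibitem{Giu} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{Gor2018} W. G\'orny, \emph{Planar least gradient problem: existence, regularity and anisotropic case}, Calc. Var. Partial Differential Equations \textbf{57} (2018), no. 98; arXiv:1608.02617.

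\bibitem{Gor2023} W. G\'orny, \emph{Applications of optimal transport methods in the least gradient problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1817--1851. Statement numbers refer to arXiv:2102.05887.

\bibitem{GRS} W. G\'orny, P. Rybka and A. Sabra, \emph{Special cases of the planar least gradient problem}, Nonlinear Anal. \textbf{151} (2017), 66--95.

\bibitem{JMN} R. Jerrard, A. Moradifam and A. Nachman, \emph{Existence and uniqueness of minimizers of general least gradient problems}, J. Reine Angew. Math. \textbf{734} (2018), 71--97.

\bibitem{SWZ} P. Sternberg, G. Williams and W. Ziemer, \emph{Existence, uniqueness, and regularity for functions of least gradient}, J. Reine Angew. Math. \textbf{430} (1992), 35--60.

\end{thebibliography}

\end{document}
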